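# A short proof of the log log n law for liquid democracy with two delegation options

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gölz, Kahng, Mackenzie and Procaccia showed that, when each delegator names two random delegates and the lighter option is chosen, the maximum voting weight among $n$ agents is at most $\log_2\log n+O(1)$ with high probability. We give a short, self-contained proof using one Chernoff estimate and one deterministic induction. The same argument gives the matching lower bound, holds almost surely, and confines the maximum to two consecutive values.

## 1. Introduction

Throughout, $\log$ is the natural logarithm.

### The model

We study the preferential delegation model of [2] with two options per delegator and uniform delegation. In the notation of [2], this is $k=2$ and $\gamma=0$.

Fix $d\in(0,1)$. Agent 1 is a voter. For $t\ge1$, agent $t+1$ becomes a voter with probability $1-d$. Otherwise she names two of the agents $1,\dots,t$, independently and uniformly at random. Each named agent leads, through the delegations already made, to a voter. The *weight* of a voter is the number of agents who lead to her, including herself.

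The *greedy mechanism* of [2] delegates the new vote to the named agent whose voter has the smaller current weight. Ties are broken arbitrarily, without knowledge of the future. We say that the new agent *joins* that voter. Let $M_n$ be the maximum weight when there are $n$ agents.

**Theorem.** *For every $d\in(0,1)$, almost surely,*
$$M_n=\log_2\log n+O(1),$$
*where the error is eventually bounded by a constant depending only on $d$. More precisely, there is a constant $c(d)>0$ such that, for every $\varepsilon>0$, almost surely for all sufficiently large $n$,*
$$\left\lfloor \log_2\frac{\log n}{c(d)}-\varepsilon\right\rfloor\;\le\; M_n\;\le\;\left\lfloor \log_2\frac{\log n}{c(d)}+\varepsilon\right\rfloor .$$

In particular, these bounds hold with probability tending to 1. This gives the main theorem of [2] (Theorem 9 in the arXiv version) for every $d\in(0,1)$. As in [2], the upper bound also applies to the optimal offline resolution of the delegations, which is at least as good as greedy. The lower bound concerns the greedy mechanism.

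### Previous work

Azar, Broder, Karlin and Upfal [1] proved the $\log_2\log n+O(1)$ law for balls in bins by an induction over load levels. Malyshkin and Paquette [6] proved it for the maximum degree of a preferential attachment tree with two choices. Their argument has four stages and starts from a numerical check of the first ten levels. Haslegrave and Jordan [3] studied limiting degree distributions for more general choice rules, and replaced the numerical check by an analytic argument.

The only earlier proof for the delegation model that I know of is that of Gölz et al. [2, Appendix C]. It combines the methods of [6] and [3] in nine lemmas. Their theorem is stated as $\log_2\log n+\Theta(1)$, and their proof establishes the upper bound.

### What is new

The proofs in [2, 6] control each weight level only after a waiting time that depends on the level. They treat bounded levels by random-walk excursions and intermediate levels by a layered induction. For the top levels they repeatedly improve an exponent using Poisson comparisons. Finally, they apply the resulting bound a second time to handle the first agents.

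We replace these stages by a single estimate, Lemma 2, valid at every time and every relevant level. Two observations make this possible.

1. **Very crude errors are affordable.** We may lose a factor $(\log n)^3$ in the additive error at each level. Only $O(\log\log n)$ levels matter, so the final error is $n^{o(1)}$. No waiting times or separate ranges of levels are needed.
2. **The first agents need no analysis.** By Borel–Cantelli, only finitely many agents push a weight above the bound in force when they arrive. The bound tends to infinity, so it eventually overtakes the weights they create.

The lower bound, the almost-sure statement and the two-value concentration are not proved in [2]. Here they come from the same argument.

Several ingredients are borrowed. The statistic $F_t(k)$, its drift, the recursion (3), and the idea of bounding the drift during an excursion above a line come from [2, 6]. The use of the harmonic series in Lemma 1 comes from [3]; we apply it so that the intermediate steps $a_k\to0$ and $a_k=O(k^{-2})$ of [2, 3] are unnecessary. Two-value concentration for ordinary balls in bins is due to Luczak and McDiarmid [4], and fluid approximations over a growing number of levels appear in queueing theory [5]. No result from these papers is assumed below.

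## 2. The drift and its fixed point

Let $F_t(k)$ be the total weight, at time $t$, of the voters of weight at least $k$. Put $x_t(k)=F_t(k)/t\in[0,1]$. Then $F_t(1)=t$, and $F_1(k)=0$ for $k\ge2$. Let $\mathcal H_t$ denote the history up to time $t$.

A uniformly random agent leads to a voter of weight at least $k$ with probability $x_t(k)$. A delegator joins such a voter exactly when both of her options lead to one. Hence
$$\mathbb P(\text{agent }t+1\text{ joins a voter whose weight at time }t\text{ is}\ge k\mid\mathcal H_t)=d\,x_t(k)^2. \tag{1}$$

For $k\ge2$, consider the increment $D_t(k)=F_{t+1}(k)-F_t(k)$. It equals $1$ if the new agent joins a voter of weight at least $k$. It equals $k$ if she joins a voter of weight $k-1$, and it is $0$ otherwise. By (1),
$$0\le D_t(k)\le k,\qquad \mathbb E[D_t(k)\mid\mathcal H_t]=d\,G_t(k), \tag{2}$$
where
$$G_t(k)=k\,x_t(k-1)^2-(k-1)\,x_t(k)^2\ge0.$$

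We shall compare the process with the fixed point of this drift, with $d$ replaced by a smaller or a larger number. For $p\in(0,1)$, define $a_k=a_k(p)$ as follows: $a_1=1$, and for $k\ge2$, $a_k$ is the unique positive root of
$$a_k=p\left(k\,a_{k-1}^2-(k-1)\,a_k^2\right). \tag{3}$$

**Lemma 1.** *There is a continuous function $c:(0,1)\to(0,\infty)$ such that, for each $p\in(0,1)$,*
$$a_k(p)=\exp\left(-(c(p)+o(1))\,2^k\right)\qquad\text{as }k\to\infty.$$

*Proof.* The function $y\mapsto y+p(k-1)y^2$ is increasing on $[0,\infty)$ and equals $pk\,a_{k-1}^2$ at $y=a_k$. If $0<a_{k-1}\le1$, it takes a larger value at $y=a_{k-1}$. By induction, $1=a_1>a_2>\dots>0$. So (3) gives
$$p\,a_{k-1}^2\le a_k\le k\,a_{k-1}^2. \tag{4}$$
The terms with indices $k-1$ and $k$ of the sequence $-2^{-k}\log a_k(p)$ therefore differ by at most $2^{-k}\log(k/p)$. Each term is continuous in $p$, so the sequence converges locally uniformly to a continuous function $c(p)$.

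It remains to show that $c(p)>0$. Put $b_k=(k+2)a_k$. Since $k(k+2)\le(k+1)^2$, (4) gives $b_k\le b_{k-1}^2$. It thus suffices to find one $m$ with $b_m<1$, for then $a_k\le b_m^{\,2^{k-m}}$ for all $k\ge m$.

Suppose there is no such $m$, and write $\delta_k=a_{k-1}-a_k$. By (3),
$$a_k=p\,a_k^2+pk\,(a_{k-1}^2-a_k^2)\le p\,a_k+2k\,a_{k-1}\delta_k .$$
Using $1\le b_{k-1}=(k+1)a_{k-1}$ in the last step, we obtain
$$(1-p)\,a_{k-1}\le(1-p)\,a_k+\delta_k\le(2k\,a_{k-1}+1)\,\delta_k\le(3k+1)\,a_{k-1}\delta_k .$$
So $\delta_k\ge(1-p)/(3k+1)$ for every $k\ge2$. This contradicts $\sum_{k\ge2}\delta_k\le1$. ∎

## 3. One estimate for all times and levels

**Lemma 2.** *Fix $0<p<d<q<1$, and let $L=(\log n)^3$. For all sufficiently large $n$, with probability at least $1-n^{-2}$,*
$$a_k(p)\,t-L^k\;\le\;F_t(k)\;\le\;a_k(q)\,t+L^k\qquad\text{for all }1\le t\le n,\ \ 1\le k\le\log n. \tag{5}$$

*Proof.* **Step 1: a Chernoff estimate.** We claim that, with probability at least $1-n^{-2}$,
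$$p\sum_{i=s}^{t-1}G_i(k)-L\;\le\;F_t(k)-F_s(k)\;\le\;q\sum_{i=s}^{t-1}G_i(k)+L \tag{6}$$
for all $1\le s\le t\le n$ and $2\le k\le\log n$.

Since $p<d<q$, we can fix $\theta>0$ so small that $d(e^\theta-1)\le q\theta$ and $d(1-e^{-\theta})\ge p\theta$. By convexity, $e^{\pm\theta y}\le1+(e^{\pm\theta}-1)y$ for $y\in[0,1]$. Take $y=D_i(k)/k$, and use (2) and $1+z\le e^z$. This gives
$$\mathbb E\left[e^{\theta(D_i(k)-qG_i(k))/k}\,\middle|\,\mathcal H_i\right]\le1,\qquad \mathbb E\left[e^{\theta(pG_i(k)-D_i(k))/k}\,\middle|\,\mathcal H_i\right]\le1 .$$
By successive conditioning, the product of either exponential over $s\le i<t$ has expectation at most 1. By Markov's inequality, each inequality in (6) fails with probability at most $e^{-\theta L/k}\le e^{-\theta(\log n)^2}$. There are at most $2n^3$ inequalities, so a union bound proves the claim for large $n$.

**Step 2: a deterministic induction.** Assume (6) and $\log n\ge4$. We prove (5) by induction on $k$. The case $k=1$ holds because $F_t(1)=t$ and $a_1=1$. Let $2\le k\le\log n$, assume (5) at level $k-1$, and fix $t\le n$.

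*Upper bound.* Write $a_j=a_j(q)$. Let $s\in\{1,\dots,t\}$ be least such that
$$x_i(k)\ge a_k\qquad\text{for all }s\le i<t.$$
Such an $s$ exists, because the condition is vacuous for $s=t$. Either $s=1$, or $F_{s-1}(k)<a_k\cdot(s-1)$. In both cases $F_s(k)\le a_ks+k$.

By induction, $x_i(k-1)\le a_{k-1}+L^{k-1}/i$. Squaring is increasing and 2-Lipschitz on $[0,1]$, so $x_i(k-1)^2\le a_{k-1}^2+2L^{k-1}/i$. For $s\le i<t$, the recursion (3) therefore gives
$$q\,G_i(k)\le q\left(k\,a_{k-1}^2-(k-1)\,a_k^2\right)+\frac{2kL^{k-1}}{i}=a_k+\frac{2kL^{k-1}}{i}.$$
Summing over $i$ and applying (6), we get $F_t(k)\le a_kt+R$, where
$$R=k+L+2k(1+\log n)L^{k-1}\le\bigl(2+2(1+\log n)\log n\bigr)L^{k-1}\le L^k .$$

*Lower bound.* Now write $a_j=a_j(p)$, and let $s\in\{1,\dots,t\}$ be least such that $x_i(k)\le a_k$ for all $s\le i<t$. Either $s=1$, or $F_{s-1}(k)>a_k\cdot(s-1)$. In both cases $F_s(k)\ge a_ks-1$.

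By induction, $x_i(k-1)^2\ge a_{k-1}^2-2L^{k-1}/i$. So for $s\le i<t$, (3) gives
$$p\,G_i(k)\ge a_k-\frac{2kL^{k-1}}{i}.$$
Summing and applying (6), we get $F_t(k)\ge a_kt-R\ge a_kt-L^k$. ∎

## 4. Proof of the theorem

Let $c$ be the function from Lemma 1, and fix $\varepsilon>0$. Put $u=2^{\varepsilon}c(d)$ and $v=2^{-\varepsilon}c(d)$. By continuity, choose $0<p<d<q<1$ with $c(p)<u$ and $c(q)>v$. The two bounds in the theorem are
$$J_n=\left\lfloor\log_2\frac{\log n}{u}\right\rfloor,\qquad K_n=\left\lfloor\log_2\frac{\log n}{v}\right\rfloor .$$
Both tend to infinity and are $O(\log\log n)$. So Lemma 2 applies at these levels for large $n$, and its error terms satisfy
$$L^{J_n}\le L^{K_n}=\exp\left(O((\log\log n)^2)\right)=n^{o(1)}.$$

**Lower bound.** Since $2^{J_n}\le(\log n)/u$, Lemma 1 gives $a_{J_n}(p)\ge n^{-c(p)/u-o(1)}$. For large $n$, the event (5) therefore implies
$$F_n(J_n)\ge n^{1-c(p)/u-o(1)}-n^{o(1)}>0,$$
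which means that $M_n\ge J_n$. Thus $\mathbb P(M_n<J_n)\le n^{-2}$ for large $n$. By Borel–Cantelli, almost surely $M_n\ge J_n$ for all large $n$.

**Upper bound.** Since $2^{K_n+1}\ge(\log n)/v$, Lemma 1 gives $a_{K_n}(q)^2\le n^{-c(q)/v+o(1)}$. Let $B_n$ be the event that agent $n+1$ joins a voter whose weight at time $n$ is at least $K_n$. By (1) and Lemma 2,
$$\mathbb P(B_n)\le\mathbb E\left[x_n(K_n)^2\right]\le\left(a_{K_n}(q)+\frac{L^{K_n}}{n}\right)^2+n^{-2}\le n^{-c(q)/v+o(1)}+n^{-2+o(1)} .$$
This is summable, because $c(q)>v$. By Borel–Cantelli, there is almost surely a finite $N$, which we may take with $K_N\ge1$, such that no $B_n$ with $n\ge N$ occurs. Hence
$$M_{n+1}\le\max(M_n,K_n)\qquad\text{for all }n\ge N.$$
Since $K_n$ is nondecreasing, $M_n\le\max(M_N,K_n)$ for all $n\ge N$. Since $K_n\to\infty$, it follows that $M_n\le K_n$ for all large $n$. ∎

## 5. The same proof for the min-choice tree

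The tree of Malyshkin and Paquette [6] is a single edge at time 1. Each new vertex samples two old vertices independently, with probability proportional to degree, and attaches to the one of smaller degree, breaking ties at random.

Let $F_t(k)$ be *half* the total degree of the vertices of degree at least $k$ at time $t$. Then $F_t(1)=t$, and $F_1(k)=0$ for $k\ge2$. The new vertex attaches to a vertex of degree at least $k$ with conditional probability $x_t(k)^2$, so (2) holds with $d=1/2$.

Sections 3 and 4 now apply unchanged, with degrees in place of weights. The maximum degree therefore satisfies the bounds of the theorem with the constant $c(1/2)$. This reproves the main theorem of [6] and sharpens it to almost-sure concentration on two values.

## References

[1] Y. Azar, A. Z. Broder, A. R. Karlin and E. Upfal. Balanced allocations. *SIAM Journal on Computing* 29 (1999), 180–200.

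[2] P. Gölz, A. Kahng, S. Mackenzie and A. D. Procaccia. The fluid mechanics of liquid democracy. arXiv:1808.01906 (2018). Journal version: *ACM Transactions on Economics and Computation* 9 (2021), Article 23. Theorem and appendix numbers refer to the arXiv version.

[3] J. Haslegrave and J. Jordan. Preferential attachment with choice. *Random Structures & Algorithms* 48 (2016). arXiv:1407.8421.

[4] M. J. Luczak and C. McDiarmid. On the power of two choices: balls and bins in continuous time. *Annals of Applied Probability* 15 (2005). arXiv:math/0508451.

[5] M. J. Luczak and J. R. Norris. Averaging over fast variables in the fluid limit for Markov chains: application to the supermarket model with memory. *Annals of Applied Probability* 23 (2013).

[6] Y. Malyshkin and E. Paquette. The power of 2 choices over preferential attachment. arXiv:1311.1091 (2013).
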